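\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{R_{\mathrm{scal}}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short computation of the second coefficient]
{A Short Computation of the Second Coefficient in the Semi-Classical
Expansion of Toeplitz Operators}
\author{Claude}
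\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the Toeplitz operator of a Reeb vector field on a compact embeddable
strictly pseudoconvex CR manifold, and let $\chi\in\cC^\infty_c(\R_+)$. The kernel
of $\chi(k^{-1}A)$ has an asymptotic expansion on the diagonal, whose second
coefficient was found by Chang, Herrmann and Hsiao. We give a short proof of
their formula. After rescaling and averaging over rotations, it follows from two
orthogonality relations and one Gaussian integral. Neither the stationary phase
formula nor the second coefficient of the Szeg\H{o} kernel is needed. The proof
also applies to volume forms that are not invariant under the Reeb flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

On a compact embeddable strictly pseudoconvex CR manifold $X$ of dimension $2n+1$,
a Reeb vector field determines a first order Toeplitz operator $A$. For
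$\chi\in\cC^\infty_c(\R_+)$ and $k>0$ write $\chi_k(t)=\chi(t/k)$. Herrmann, Hsiao,
Marinescu and Shen~\cite{HHMS} proved that
\begin{equation}\label{e:diag}
\chi_k(A)(x,x)\sim k^{n+1}b^\chi_0(x)+k^nb^\chi_1(x)+\cdots\qquad(k\to+\infty)
\end{equation}
and identified $b_0^\chi$. The corresponding result in complex geometry is the
Bergman kernel expansion for the powers of a positive line bundle, where the
second coefficient is given by the scalar curvature (see~\cite{Lu,MM}). Chang,
Herrmann and Hsiao~\cite{CHH} determined $b_1^\chi$. Our aim is to derive their
formula directly from the theorem that provides the expansion.

Here is the precise setting; conventions are collected in Section~\ref{s:prelim}.
Throughout, $(X,T^{1,0}X)$ is compact, orientable, strictly pseudoconvex and CR
embeddable in some $\C^N$, and $\dim X=2n+1\geq3$. We fix a real one form $\xi$
with kernel $\re T^{1,0}X$ and positive definite Levi form
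$\frac1{2i}d\xi(U,\ol V)$. Its Reeb field $\T$ is defined by $\xi(\T)=1$ and
$d\xi(\T,\cdot)=0$. We also fix a volume form
\[
dV=e^{2(n+1)f}dV_\xi,\qquad dV_\xi=\frac{2^{-n}}{n!}\,\xi\wedge(d\xi)^n,
\]
which is invariant under the flow of $\T$; equivalently, $\T f=0$. Let
$(\,\cdot\,|\,\cdot\,)$ be the inner product of $L^2(X,dV)$, let $\Pi$ be the
orthogonal projection onto the subspace of CR functions, and put
\[
A=\Pi(-i\T)\Pi .
\]
By~\cite{HHMS}, $A$ is self-adjoint, and its non-zero spectrum consists of
eigenvalues $\lambda_j$ of finite multiplicity without a finite accumulation
point. The corresponding orthonormal eigenfunctions $\psi_j$ are smooth and CR.
Thus the kernel of $\chi_k(A)$ is the finite sum
\begin{equation}\label{e:sum}
\chi_k(A)(x,y)=\sum_j\chi(\lambda_j/k)\,\psi_j(x)\ol{\psi_j(y)} .
\end{equation}
The coefficients in \eqref{e:diag} are defined by the following result, which
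rests on the work of Boutet de Monvel and Sj\"ostrand~\cite{BS}. It is the only
microlocal result that we use.

\begin{theorem}[{\cite[Theorem 1.1]{HHMS}}]\label{t:HHMS}
Let $\chi\in\cC^\infty_c(\R_+)$. Away from the diagonal, $\chi_k(A)(x,y)$ is
$O(k^{-\infty})$. On each coordinate patch $W$ there is a function
$\varphi\in\cC^\infty(W\times W)$, independent of $\chi$, with
\begin{equation}\label{e:phase}
\im\varphi\geq0,\qquad\varphi(x,x)=0,\qquad
d_x\varphi(x,x)=-d_y\varphi(x,x)=\xi(x),
\end{equation}
such that
\begin{equation}\label{e:FIO}
\chi_k(A)(x,y)=\int_0^{+\infty}e^{ikt\varphi(x,y)}b^\chi(x,y,t,k)\,dt+O(k^{-\infty})
\quad\text{on }W\times W .
\end{equation}
Here $b^\chi\sim\sum_{j\geq0}k^{n+1-j}b_j^\chi(x,y,t)$, the functions $b^\chi$ and
$b^\chi_j$ are smooth in $(x,y,t)$ and vanish for $t$ outside one compact subset
of $\R_+$, and
\begin{equation}\label{e:b0}
b_0^\chi(x,x,t)=\frac1{2\pi^{n+1}}\,e^{-2(n+1)f(x)}\chi(t)\,t^n .
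\end{equation}
In particular, \eqref{e:diag} holds in $\cC^\infty(X)$ with
$b^\chi_j(x)=\int b^\chi_j(x,x,t)\,dt$.
\end{theorem}

This theorem gives no information on the value of $b_1^\chi$. That value is the
main result of~\cite{CHH}, which we prove under the same hypotheses.

\begin{theorem}[{\cite[Theorem 1.2]{CHH}}]\label{t:main}
For all $\chi\in\cC^\infty_c(\R_+)$ and $x\in X$,
\begin{equation}\label{e:main}
b^\chi_1(x)=\frac{1}{2\pi^{n+1}}\,e^{-2(n+1)f(x)}
\Big(\frac12\Rs(x)+(n+1)\Delta_bf(x)\Big)\int\chi(t)\,t^{n-1}dt ,
\end{equation}
where $\Rs$ is the Tanaka--Webster scalar curvature and $\Delta_b$ is the
sublaplacian of $\xi$.
\end{theorem}

The dependence of the higher coefficients on $\chi$ is also described
in~\cite{CHH}. We shall see that it follows from \eqref{e:diag} by homogeneity.

\begin{theorem}[{\cite[Theorem 1.5]{CHH}}]\label{t:all}
There are functions $a_j\in\cC^\infty(X)$, $j\geq0$, independent of $\chi$, such
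that $b_j^\chi(x)=a_j(x)\int\chi(t)t^{n-j}dt$. The functions $a_0$ and $a_1$ are
given by \eqref{e:b0} and \eqref{e:main}.
\end{theorem}

To prove Theorem~\ref{t:main} we rescale $X$ at a point $p$, so that it converges
to the Heisenberg group. In suitable coordinates there is no first order
correction, and the rotation average of the second order correction is that of
a rigid hypersurface. The CR equations then determine the averaged kernel, to
second order, up to one function $\beta_\chi$ of one variable. Two orthogonality
relations, both immediate from \eqref{e:sum}, determine $\beta_\chi$.

\begin{remark}
(i) The proof in~\cite{CHH} starts from the second coefficient of the Szeg\H{o}
kernel and the special phase function of Hsiao and Shen~\cite{HS}, and extends
that computation to invariant volume forms. It then establishes a structure
theorem for the amplitude in \eqref{e:FIO}, by Malgrange preparation and almost
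analytic extension, and a uniqueness theorem for amplitudes. It concludes by
complex stationary phase. None of these steps is used or reproved here. We do
keep two ideas from~\cite{CHH}: to exploit the multiplicativity of the functional
calculus, and to compare $\chi(t)$ with $t\chi(t)$.

(ii) The coordinates below are obtained by Bochner's device~\cite{Bo}, with the
weights of Chern and Moser~\cite{CM}. Computing coefficients by rescaling to a
flat model is a standard method for Bergman kernels; see~\cite{DLM,MM}, and
especially~\cite{HKSX}, where Bochner coordinates are combined with the
reproducing property. Heisenberg scaling of spectral kernels of Toeplitz
operators appears in~\cite{CR}.

(iii) Among later works, Hsiao and Shabtai~\cite{HSh} extend~\cite{HS} to the
kernels of Toeplitz operators, and Palmieri and Shen~\cite{PS} build
on~\cite{CHH} to identify all the $a_j$ when $X$ is Sasakian and $dV=dV_\xi$.
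We make no Sasakian assumption. The invariance of $dV$ can also be dropped; see
Remark~\ref{r:volume}.
\end{remark}

\begin{example}
The normalizations can be checked on the unit sphere in $\C^{n+1}$, with
$\xi=\im\sum\ol\zeta_jd\zeta_j$ and $f=0$. There $A$ acts by $m$ on holomorphic
homogeneous polynomials of degree $m$, so
\[
\chi_k(A)(x,x)=\frac1{2\pi^{n+1}}\sum_{m\geq1}\chi(m/k)\,(m+1)\cdots(m+n).
\]
Hence $a_1=n(n+1)/(4\pi^{n+1})$, in agreement with $\Rs=n(n+1)$.
\end{example}

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
We put $\R_+=(0,+\infty)$ and write $t\chi$ for the function $t\mapsto t\chi(t)$.
Points of $\C^{n+1}$ are written $(z,w)$, with $z\in\C^n$. Points of
$\HH=\C^n\times\R$ are written $x=(z,s)$ or $y=(z',s')$, and $dx$ is Lebesgue
measure. We set
\[
\rho=|z|^2+|s|,\qquad\Delta=\sum_{j=1}^n\pr_{z_j}\pr_{\ol z_j}.
\]
The average of a function or a vector field over the rotations
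$z\mapsto e^{i\theta}z$, with $w$ or $s$ fixed, is denoted by $\av$. Unless stated
otherwise, asymptotic expansions and the symbols $O(k^{-\infty})$ and $O(\eps^m)$
refer to uniform convergence on compact sets with all derivatives.

\subsection{Rescaling and the Heisenberg model}
Give $z_j,\ol z_j$ weight one and $w,\ol w,s$ weight two, and let
$\delta_\eps(z,w)=(\eps z,\eps^2w)$ and $\delta_\eps(z,s)=(\eps z,\eps^2s)$. We write
$g=O_m$ if $g$ is smooth and its Taylor series at $0$ contains only monomials of
weight at least $m$. For a small $\rho_0>0$ put
\[
D=\{\rho<\rho_0\},\qquad D_\eps=\{x\in\HH:\delta_\eps x\in D\}.
\]
By Taylor's formula, a function $g=O_m$ defined near $\ol D$ is a finite sum of
monomials of weight at least $m$ times smooth functions. This gives the following
fact, which holds equally for functions of two points and with parameters.
\begin{itemize}
\item[(R)] If $g=O_m$, then $\eps^{-m}g\circ\delta_\eps$ is smooth in $(\eps,x)$ up to
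$\eps=0$, and its Taylor coefficients in $\eps$ are polynomials in $x$. Each of
its derivatives is bounded on $D_\eps$ by a polynomial in $\rho$, uniformly for
$0\leq\eps\leq1$.
\end{itemize}
We write $O_\cS(\eps^m)$ for a family of functions on $D_\eps$ each of whose
$x$-derivatives is bounded by $C_N\eps^m(1+\rho)^{-N}$ for every $N$.

The flat CR structure on $\HH$ is given by the fields
$\ol Z_j=\pr_{\ol z_j}-\frac i2z_j\pr_s$, which annihilate $z$ and
$w_0=s+\frac i2|z|^2$. For $g\in\cC^\infty_c(\R_+)$ put
\[
F_g(x)=\int e^{itw_0(x)}g(t)\,t^ndt .
\]
This is a rotation invariant Schwartz function, and $-i\pr_sF_g=F_{tg}$. Let
$d\nu=dx/(2\pi^{n+1})$. If $P(z,\ol z)$ is a homogeneous polynomial of bidegree
$(j,j)$, then
\begin{equation}\label{e:Gauss}
\int_\HH P\,F_{g_1}\ol{F_{g_2}}\,d\nu=\frac{\Delta^jP}{j!}\int g_1\ol{g_2}\,t^{n-j}dt .
\end{equation}
Indeed, apply Plancherel's formula in $s$ and take $P=z^\alpha\ol z^\beta$. For
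$\alpha\neq\beta$ both sides vanish. For $\alpha=\beta$ we have
$\int_{\C^n}Pe^{-t|z|^2}=\pi^n\alpha!\,t^{-n-j}$ and $\Delta^jP=j!\,\alpha!$.

\subsection{CR geometry}
Our normalizations are those of~\cite{CHH}. Let $L_\alpha$ be a frame of
$T^{1,0}X$, with dual forms $\theta^\alpha$ that annihilate $\T$ and $T^{0,1}X$, and
write $d\xi=ih_{\alpha\ol\beta}\theta^\alpha\wedge\theta^{\ol\beta}$. The
Tanaka--Webster connection forms are determined by~\cite{We}
\[
d\theta^\beta=\theta^\alpha\wedge\omega_\alpha^\beta+\xi\wedge\sigma^\beta,\qquad
dh_{\alpha\ol\beta}=\omega_\alpha^\gamma h_{\gamma\ol\beta}
+h_{\alpha\ol\gamma}\ol{\omega_\beta^\gamma},
\]
where the $\sigma^\beta$ are $(0,1)$ forms. The Ricci curvature $R_{\alpha\ol\beta}$
is the coefficient of $\theta^\alpha\wedge\theta^{\ol\beta}$ in
$d\omega^\gamma_\gamma$, and $\Rs=h^{\alpha\ol\beta}R_{\alpha\ol\beta}$. The
sublaplacian is $\Delta_b=\frac12d_b^*d_b$ for the Levi metric and $dV_\xi$. In a
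frame with $h_{\alpha\ol\beta}=\delta_{\alpha\beta}$, this means that
$\Delta_b=\sum(L_\alpha^*L_\alpha+\ol L_\alpha^*\ol L_\alpha)$. Multiplying $\xi$ by a
constant $C>0$ divides $\T$, $\Rs$ and $\Delta_b$ by $C$.

We need these objects explicitly only for a \emph{rigid} hypersurface $\{r=0\}$,
where $r=\Phi(z)-2\im w$ with $\Phi$ strictly plurisubharmonic, and
$\xi=-i\pr r$. In the coordinates $z$ and $s=\re w$ we have
$\xi=ds+\frac i2(\ol\pr\Phi-\pr\Phi)$ and $d\xi=i\pr\ol\pr\Phi$. The structure
equations are satisfied by $\theta^\alpha=dz_\alpha$, $\sigma^\beta=0$ and
$\omega^\beta_\alpha=\Phi^{\beta\ol\gamma}\pr\Phi_{\alpha\ol\gamma}$. Therefore
\begin{equation}\label{e:rigid}
\begin{gathered}
w=s+\tfrac i2\Phi,\qquad\T=\pr_s,\qquad dV_\xi=\det(\Phi_{\alpha\ol\beta})\,dx,\\
\Rs=-\Phi^{\alpha\ol\beta}\pr_{z_\alpha}\pr_{\ol z_\beta}\log\det(\Phi_{\gamma\ol\delta}).
\end{gathered}
\end{equation}
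The case $\Phi=|z|^2$ is $\HH$. There
$\Delta_b=-\sum(Z_j\ol Z_j+\ol Z_jZ_j)$, which equals $-2\Delta$ at the origin.

\section{Proofs of Theorem~\ref{t:main} and Theorem~\ref{t:all}}

Fix $p\in X$. Multiplying $dV$ by a constant leaves $A$ unchanged and divides both
sides of \eqref{e:main} by that constant. We may therefore assume that $f(p)=0$.
We begin with the local geometry.

\begin{lemma}\label{l:normal}
A neighborhood of $p$ can be CR embedded in $\C^{n+1}$ as a hypersurface $\{r=0\}$,
with $p=0$ and $\xi=-i\pr r|_X$, in such a way that
\begin{equation}\label{e:normal}
r=|z|^2-2\im w+Q(z,\ol z)+2\re\big(\ol w\,q(z)\big)+O_5 .
\end{equation}
Here $Q$ is a real polynomial of bidegree $(2,2)$ and $q$ is a holomorphic
quadratic form.
\end{lemma}

\begin{proof}
Embed $X$ in $\C^N$. The complex span of $T_pX$ has dimension $n+1$, so a suitable
linear projection realizes $X$ near $p$ as a hypersurface in $\C^{n+1}$. For any
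defining function $r$, the form $-i\pr r|_X$ is a real non-vanishing multiple of
$\xi$. After multiplying $r$ by a function, it equals $\xi$. Then
$d\xi=i\pr\ol\pr r|_X$, so the complex Hessian of $r$ at $p$ is positive definite
on $T^{1,0}_pX$. Replacing $r$ by $r+ar^2$ preserves $\xi$ and adds $2a|\pr r|^2$ to
this Hessian. We choose $a\in\R$ so that the Hessian is degenerate. In suitable
affine coordinates centered at $p$ it then equals $|z|^2$, and $\pr r(0)=i\,dw$.

Next take the holomorphic part of the fourth order Taylor polynomial of $r$ as the
new coordinate $iw$. Apart from $|z|^2-2\im w$, that Taylor polynomial now contains
only monomials of degree at least three that are neither holomorphic nor
antiholomorphic. Up to conjugation, those of weight at most four are of the types
\[
zz\ol z,\qquad zzz\ol z,\qquad wz\ol z,\qquad zz\ol z\ol z,\qquad \ol wzz .
\]
The first three types and their conjugates add up to $2\re(\ol z\cdot g(z,w))$,
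where $g$ is a holomorphic polynomial map vanishing to second order. Take $z+g$ as
the new coordinate $z$. This removes those terms, at the cost of $-|g|^2$, which is
of bidegree $(2,2)$ in $z$ modulo $O_5$.
\end{proof}

From now on we use $x=(z,s)$, with $s=\re w$, as coordinates on $X$ near $p$. The
rescaled hypersurface $\delta_\eps^{-1}X$ has the defining function
$r_\eps=\eps^{-2}r\circ\delta_\eps$ and the contact form
$\xi_\eps=-i\pr r_\eps=\eps^{-2}\delta_\eps^*\xi$. Let $\T_\eps$ be its Reeb field, write
$dV_{\xi_\eps}=v_\eps\,dx$, and put $w_\eps=\eps^{-2}w\circ\delta_\eps$. The functions $z$
and $w_\eps$ are CR for the rescaled structure. Its $(0,1)$ fields
$\pr_{\ol z_j}-(\pr_{\ol z_j}w_\eps/\pr_sw_\eps)\pr_s$ tend to $\ol Z_j$ as $\eps\to0$.

\begin{lemma}\label{l:geometry}
We have $\xi_\eps(\pr_s)=1+O(\eps^2)$ and, modulo $O(\eps^3)$,
\[
w_\eps=w_0+\eps^2w^{(2)},\qquad\T_\eps=\pr_s+\eps^2Y,\qquad v_\eps=1+\eps^2v^{(2)},
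\]
where
\[
\av w^{(2)}=\tfrac i2Q,\qquad\av Y=0,\qquad\av v^{(2)}=\Delta Q .
\]
Moreover, $\Rs(p)=-\Delta^2Q$ and $\Delta_bf(p)=-2\Delta f(0)$.
\end{lemma}

\begin{proof}
By \eqref{e:normal}, $r_\eps=r_0+\eps^2P+O(\eps^3)$, where $r_0=|z|^2-2\im w$ and
$P=Q+2\re(\ol wq)$. In the coordinates $(z,s)$, each of the objects $w$, $\xi$, $\T$,
$dV_\xi$, $\Rs$, $\Delta_b$ is obtained from the defining function by solving for
$\im w$, differentiating finitely many times and applying smooth algebraic
operations. Its value for $r_\eps$ is therefore its value on $\HH$ plus
$\eps^2L(P)+O(\eps^3)$, where $L$, the linearization at $r_0$, is a linear
differential operator. Rotations are biholomorphic and preserve $r_0$, so they
commute with $L$. Hence
\[
\av L(P)=L(\av P)=L(Q).
\]
We can read off $L(Q)$ from \eqref{e:rigid} with $\Phi=|z|^2+\eps^2Q$, for which
$\det(\Phi_{\alpha\ol\beta})=1+\eps^2\Delta Q+O(\eps^4)$. This gives the three averages.
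It also shows that the scalar curvature of $\xi_\eps$ at the origin, which is
$\eps^2\Rs(p)$, equals $-\eps^2\Delta^2Q+O(\eps^3)$.

Finally, the sublaplacian of $\xi_\eps$ differs from that of $\HH$ by $O(\eps^2)$, and
$f\circ\delta_\eps=O(\eps)$. Evaluating at the origin, we get
$\eps^2\Delta_bf(p)=-2\eps^2\Delta f(0)+O(\eps^3)$.
\end{proof}

We next remove the linear part of $f$ by a CR factor. Lemma~\ref{l:geometry} gives
$\T=\pr_s$ at $p$, so $\pr_sf(0)=0$. Put
\[
\ell(z)=2(n+1)\sum_j\pr_{z_j}f(0)\,z_j,\qquad
H(z)=2(n+1)\sum_{j,l}\pr_{z_j}\pr_{\ol z_l}f(0)\,z_j\ol z_l .
\]
Then
\begin{equation}\label{e:mu}
\mu_\eps:=v_\eps\,e^{2(n+1)f\circ\delta_\eps-2\eps\re\ell}=1+\eps^2\mu^{(2)}+O(\eps^3),
\qquad\av\mu^{(2)}=\Delta Q+H,
\end{equation}
and Lemma~\ref{l:geometry} yields
\begin{equation}\label{e:c}
c:=\tfrac12\Rs(p)+(n+1)\Delta_bf(p)=-\tfrac12\Delta^2Q-\Delta H .
\end{equation}
With $k=\eps^{-2}$, we define the rescaled kernel by
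\[
K^\eps_\chi(x,y)=2\pi^{n+1}k^{-n-1}e^{\eps\ell(z)+\eps\ol{\ell(z')}}\,
\chi_k(A)(\delta_\eps x,\delta_\eps y),\qquad u^\eps_\chi(x)=K^\eps_\chi(x,0).
\]

\begin{lemma}\label{l:kernel}
If $D$ is small enough, then
\[
u_\chi^\eps=F_\chi+\eps^2u^{(2)}_\chi+O_\cS(\eps^3),\qquad
\av u^{(2)}_\chi=F_{\beta_\chi}-\tfrac12QF_{t\chi},
\]
where $u^{(2)}_\chi$ is a Schwartz function and $\chi\mapsto\beta_\chi$ is a linear map
of $\cC^\infty_c(\R_+)$ into itself.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with a model.} By \eqref{e:phase} we have
$\varphi=s-s'+B(z,z')+O_3$, where $B$ is a complex-valued quadratic form in the
real and imaginary parts of $z$ and $z'$. Put
\[
\varphi_\eps=\eps^{-2}\varphi(\delta_\eps x,\delta_\eps y),\qquad
a_\eps=2\pi^{n+1}e^{\eps\ell(z)+\eps\ol{\ell(z')}}
(b^\chi_0+\eps^2b^\chi_1)(\delta_\eps x,\delta_\eps y,t).
\]
By (R), both are smooth up to $\eps=0$, with $\varphi_0=s-s'+B$ and
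$a_0=\chi(t)t^n$. By \eqref{e:FIO},
\begin{equation}\label{e:K}
K^\eps_\chi=\int e^{it\varphi_\eps}a_\eps\,dt+O(\eps^4).
\end{equation}
We compare this with
\[
M^\eps(x,y)=\int e^{it\left(w_\eps(x)-\ol{w_\eps(y)}-iz\cdot\ol{z'}\right)}\chi(t)\,t^ndt .
\]
In the Taylor expansion in $\eps$ of either integral, each coefficient is the
integral of the leading exponential against a polynomial in $(x,y)$ with
coefficients in $\cC^\infty_c(\R_+)$. Hence
\[
K^\eps_\chi-M^\eps=E_0+\eps E_1+\eps^2E_2+O(\eps^3)
\]
with $E_j$ real analytic on $\HH\times\HH$. Both $K^\eps_\chi$ and $M^\eps$ are CR in $x$
and anti-CR in $y$ for the rescaled structure, the former by \eqref{e:sum}. So if
the coefficients preceding $E_j$ vanish, then
\begin{equation}\label{e:CR}
\ol Z_{l,x}E_j=Z_{l,y}E_j=0,\qquad l=1,\dots,n .
\end{equation}

Now restrict to $\Sigma=\{z=z'\}$, where $\delta_\eps x-\delta_\eps y=O(\eps^2)$. There
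\eqref{e:phase} and Lemma~\ref{l:geometry} give
\[
\varphi_\eps=(s-s')\,\xi_\eps(\pr_s)+O(\eps^2)=s-s'+O(\eps^2),
\]
while \eqref{e:b0} and the choice of $\ell$ give $a_\eps=\chi(t)t^n+O(\eps^2)$. The
phase of $M^\eps$ is also $s-s'+O(\eps^2)$ on $\Sigma$. Thus $E_0$ and $E_1$ vanish on
$\Sigma$. The $2n$ vector fields in \eqref{e:CR} span the complexified normal bundle
of $\Sigma$. By induction on the order of vanishing, a solution of \eqref{e:CR} that
vanishes on $\Sigma$ therefore vanishes there to infinite order. If it is real
analytic, it is zero. We conclude first that $E_0=0$, then that $E_1=0$, and then
that $E_2$ satisfies \eqref{e:CR}.

\emph{Step 2: decay.} From now on $y=0$. The equation $E_0=0$ reads
\[
\int e^{it(s+B(z,0))}\chi(t)\,t^ndt=F_\chi(z,s).
\]
Taking any $\chi\neq0$ and applying Fourier inversion in $s$, we find
$B(z,0)=\frac i2|z|^2$. Hence $\varphi(x,0)=w_0+O_3$. Since $|w_0|\geq\rho/3$, for small
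$D$ we obtain
\[
|\varphi_\eps(x,0)|\geq\rho/4,\qquad\im\varphi_\eps(x,0)\geq0\qquad\text{on }D_\eps .
\]
Repeated integration by parts in $t$, together with (R), now shows that every
$(\eps,x)$-derivative of the integral in \eqref{e:K} is $O_\cS(1)$. The same argument
shows that the remainder of the amplitude contributes $O_\cS(\eps^4)$. So does the
term $O(k^{-\infty})$ in \eqref{e:FIO}, because $\rho\leq\rho_0k$ on $D_\eps$. By Taylor's
formula in $\eps$, the expansion of $u^\eps_\chi$ holds with remainder $O_\cS(\eps^3)$. Its
coefficients are given by Step 1 and the expansion of $M^\eps(x,0)$:
\[
u^\eps_\chi=F_\chi+\eps^2\big(iw^{(2)}F_{t\chi}+E_2(\cdot,0)\big)+O_\cS(\eps^3).
\]

\emph{Step 3: averaging.} Since $\varphi_0(x,0)=w_0$, we can write
$E_2(x,0)=\int e^{itw_0}G(x,t)\,t^ndt$, where $G$ is a polynomial in $x$ with
coefficients in $\cC^\infty_c(\R_+)$. Substituting $s=w_0-\frac i2|z|^2$ and integrating
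by parts in $t$, we may assume that $G=G(z,t)$ does not involve $s$. Then
\eqref{e:CR} and Fourier inversion show that $G$ is holomorphic in $z$. Therefore
$\av E_2(\cdot,0)=F_{\beta_\chi}$ with $\beta_\chi(t)=G(0,t)$. Together with
$\av w^{(2)}=\frac i2Q$, this gives the formula for $\av u^{(2)}_\chi$. On the axis
$z=0$ that formula reads $u^{(2)}_\chi(0,s)=\int e^{its}\beta_\chi(t)t^ndt$. Hence
$\beta_\chi$ is uniquely determined and depends linearly on $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Evaluating Lemma~\ref{l:kernel} at the origin and comparing with \eqref{e:diag}, we get
\begin{equation}\label{e:b1beta}
2\pi^{n+1}b_1^\chi(p)=u^{(2)}_\chi(0)=\int\beta_\chi\,t^ndt .
\end{equation}
It thus suffices to show that $\beta_\chi=c\chi/t$, with $c$ as in \eqref{e:c}. By
linearity we may work with real test functions.

Let $\chi,\tau\in\cC^\infty_c(\R_+)$ be real, and put $e_\chi=\chi_k(A)(\cdot,p)$. By
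\eqref{e:sum}, these functions are CR, $Ae_\chi=ke_{t\chi}$, and
\[
(e_\chi\,|\,e_\tau)=e_{\chi\tau}(p),\qquad
(-i\T e_\chi-ke_{t\chi}\,|\,e_\tau)=0 .
\]
These are the two orthogonality relations. In both, the complement of $D$
contributes $O(k^{-\infty})$. Pulling back by $\delta_\eps$, we obtain
\begin{gather}
\int_{D_\eps}u^\eps_\chi\,\ol{u^\eps_\tau}\,\mu_\eps\,d\nu
=u^\eps_{\chi\tau}(0)+O(\eps^3),\label{e:I}\\
\int_{D_\eps}\big(-i\T_\eps u^\eps_\chi+i\eps(\T_\eps\ell)u^\eps_\chi-u^\eps_{t\chi}\big)
\,\ol{u^\eps_\tau}\,\mu_\eps\,d\nu=O(\eps^3).\label{e:II}
\end{gather}
We compare the coefficients of $\eps^2$. Termwise expansion under the integrals is
justified by Lemma~\ref{l:kernel} and by (R), which bounds the remainders of
$\mu_\eps$ and $\T_\eps$ by $\eps^3$ times a polynomial. There are no terms of order
$\eps$, and $d\nu$ and all terms of order zero are rotation invariant. So each term of
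order $\eps^2$ may be replaced by its average.

We start with \eqref{e:II}. As $\pr_s\ell=0$, we have $\eps\T_\eps\ell=O(\eps^3)$. The
expression in parentheses is therefore
\[
\eps^2\big(-i\pr_su^{(2)}_\chi-u^{(2)}_{t\chi}-iYF_\chi\big)+O_\cS(\eps^3).
\]
In the average of the coefficient, the terms containing $Q$ cancel and $\av Y=0$.
What remains is $F_{t\beta_\chi-\beta_{t\chi}}$. By \eqref{e:Gauss},
$\int(t\beta_\chi-\beta_{t\chi})\tau t^ndt=0$ for all $\tau$, so
$\beta_{t\chi}=t\beta_\chi$. Given $t_0>0$, write
$\chi\tau-\tau(t_0)\chi=(t-t_0)\chi_1$ with $\chi_1\in\cC^\infty_c(\R_+)$. Then
$\beta_{\chi\tau}-\tau(t_0)\beta_\chi=(t-t_0)\beta_{\chi_1}$ vanishes at $t_0$. Hence
\begin{equation}\label{e:mult}
\beta_{\chi\tau}=\tau\beta_\chi .
\end{equation}

We turn to \eqref{e:I}. By Lemma~\ref{l:kernel}, \eqref{e:mu} and \eqref{e:Gauss}, its
coefficient of $\eps^2$ gives
\begin{align*}
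\int\beta_{\chi\tau}\,t^ndt
&=\int_\HH\Big(\big(F_{\beta_\chi}-\tfrac12QF_{t\chi}\big)\ol{F_\tau}
+F_\chi\ol{\big(F_{\beta_\tau}-\tfrac12QF_{t\tau}\big)}
+(\Delta Q+H)F_\chi\ol{F_\tau}\Big)d\nu\\
&=\int\big(\tau\beta_\chi+\chi\ol{\beta_\tau}\big)t^ndt
+\Big(-\tfrac14\Delta^2Q-\tfrac14\Delta^2Q+\Delta^2Q+\Delta H\Big)\int\chi\tau\,t^{n-1}dt .
\end{align*}
By \eqref{e:mult} and \eqref{e:c}, this reduces to
\[
\int\chi\,\ol{\beta_\tau}\,t^ndt=c\int\chi\tau\,t^{n-1}dt .
\]
Since $\chi$ is arbitrary and $c$ is real, $\beta_\tau=c\tau/t$. In view of
\eqref{e:b1beta}, this proves \eqref{e:main}.
\end{proof}

\begin{remark}\label{r:volume}
Formula \eqref{e:main} holds for an arbitrary volume form $dV$, provided that $-i\T$
is replaced by the formally self-adjoint operator $-i(\T+(n+1)\T f)$.
Theorem~\ref{t:HHMS} is proved in~\cite{HHMS} in this generality, with the same
leading term. In our argument, replace $\eps\ell$ throughout by the CR function
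\[
\ell_\eps=\eps\ell+\eps^2(n+1)\,\pr_sf(0)\,w_\eps .
\]
The new summand cancels the term of $f$ that is linear in $s$, so \eqref{e:mu}
remains valid. Being $O(\eps^2)$, it does not affect the proof of
Lemma~\ref{l:kernel}. In \eqref{e:II}, the factor $\eps\T_\eps\ell$ becomes
$\T_\eps\ell_\eps-\eps^2(n+1)(\T f)\circ\delta_\eps$, which is again $O(\eps^3)$. The rest
is unchanged.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Fix $x\in X$. By \eqref{e:sum}, $\chi\mapsto\chi_k(A)(x,x)$ is a distribution on $\R_+$.
By \eqref{e:diag} and induction on $j$, the functional
$U_j\colon\chi\mapsto b_j^\chi(x)$ is a pointwise limit of distributions. It is thus a
distribution, by the Banach--Steinhaus theorem. Replacing $\chi$ by
$\chi(\cdot/\lambda)$, with $\lambda>0$, amounts to replacing $k$ by $\lambda k$. Hence
\[
U_j\big(\chi(\cdot/\lambda)\big)=\lambda^{n+1-j}U_j(\chi).
\]
Differentiating at $\lambda=1$ gives $tU_j'=(n-j)U_j$, so $U_j=a_j(x)t^{n-j}$ for some
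number $a_j(x)$. Choosing one $\chi$ with $\int\chi t^{n-j}dt\neq0$ shows that $a_j$ is
smooth.
\end{proof}

\end{document}
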